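# Nonperturbative decoupling of the fermions in boson-fermion mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lattice mixture of bosons and spinless fermions is studied at finite temperature, with a boson-boson repulsion $g_1$ and a boson-fermion coupling $g_2$ of either sign. One-loop renormalization group equations have suggested that the fermions decouple at the condensation transition, and that an attractive $g_2$ drives a pairing instability. At weak coupling we prove a nonperturbative form of the first statement and disprove the second. Fermion loops larger than $R$ can be deleted with an error of order $L^De^{-\kappa R}$ in the entire state of the bosons. All correlations that carry fermion number decay exponentially, at a rate arbitrarily close to an optimal free-fermion value. Thus neither boson-fermion pairs nor Cooper pairs become critical, and supersymmetry cannot emerge. The bounds hold above, at and below the transition, with no cutoff on the boson occupation. At fixed temperature and density they require only that $|g_2|$ and $|g_2|^3/g_1$ be small.

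## 1 Introduction

Degenerate mixtures of bosonic and fermionic atoms show effects that neither species shows alone. Experiments have seen the collapse of an attractive mixture [1] and the interaction that a Fermi sea induces between bosons [2]. Theory has proposed demixing [3], boson-fermion pairs [4], boson-mediated Cooper pairing [5] and supersymmetry [6]. A basic question is what the fermions do at the temperature where the bosons condense.

Liu and Hu [7] studied this question with Wilson's momentum-shell method at one loop. They found that the fermion loops drop out of the flow as the length scale $e^\ell$ grows, leaving a Wilson-Fisher fixed point with $g_2=0$. They also found that a small attractive $g_2$ runs to $-\infty$, and read this as a possible pairing instability. Later functional renormalization group studies [8, 9] reach stronger couplings but rest on truncations. The usual argument for decoupling is that fermions have no zero Matsubara frequency [10]. This controls individual diagrams, but not their sum. The boson occupation is unbounded and depends on imaginary time, so the fermion determinant need not even be positive.

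The rigorous results known to us do not reach the transition. Hastings [11] proved exponential decay of odd fermionic operators for bounded interactions. His argument does not apply to even operators such as Cooper pairs, and the Lieb-Robinson bounds it needs are much weaker for bosons [12]. Convergent expansions exist for weakly interacting fermions alone [13, 14], and for lattice bosons at high temperature or small hopping [15, 16], where the bosons themselves are short ranged. Clustering in the Holstein model, whose bosons are on-site oscillators, is studied in [17]. An effective boson Hamiltonian for the low-energy spectrum of a mixture has been derived in a limit of high fermion density [18].

In the present work we integrate out the fermions by a convergent expansion that assumes nothing about the decay of boson correlations. There are two results. First, the bosons are described, up to an exponentially small error, by a purely bosonic theory of finite range. Second, the fermions behave as a free gas in the instantaneous boson density, up to a small correction that itself decays exponentially. The second result excludes boson-fermion pairing instabilities, Cooper pair condensation and emergent supersymmetry.

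We use several known tools: the Combes-Thomas estimate [19], fermionic tree expansions [20], determinant bounds from Hölder's inequality [21], and imaginary gauge transformations [22], which were applied to fermionic covariances in [14]. The new step is to expand about the boson configuration at one instant and to bound the remaining boson fluctuations in trace norm in the fully interacting state (Lemma 3). That bound needs neither a positive determinant nor boson clustering.

## 2 The Model

We use a lattice as the ultraviolet cutoff for the contact interactions of [7]. Let $\Lambda=(\mathbb Z/L\mathbb Z)^D$ with $L\ge3$ and graph distance $|x-y|$. Write $n_x=b_x^\dagger b_x$ and $m_x=\psi_x^\dagger\psi_x$. The Hamiltonian is

$$H=H_b+\sum_{x,y}\psi_x^\dagger h_{xy}\psi_y+g_2\sum_x n_xm_x,\tag{1}$$

$$H_b=(J-\mu_b)\sum_xn_x-\sum_{x,y}t_{xy}b_x^\dagger b_y+\frac{g_1}{2}\sum_xn_x(n_x-1).\tag{2}$$

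Here $h_{xx}=-\mu_f$, $h_{xy}=-t_f<0$ for nearest neighbours, and all other entries of $h$ vanish. The boson hopping $t_{xy}=t_{yx}\ge0$ is translation invariant and may have any range, with $t_{xx}=0$ and $J=\sum_yt_{xy}>0$.

We take $g_1>0$, so that $Z=\mathrm{Tr}\,e^{-\beta H}$ is finite at every temperature $T=1/\beta$. Gibbs averages are written $\langle\cdot\rangle$, and $\rho_b=\langle n_x\rangle$. Define

$$\bar n=1+2\rho_b+\frac{2|g_2|}{g_1}+\sqrt{\frac T{g_1}},\qquad \cosh\lambda=1+\frac{T}{2J\bar n},\qquad \epsilon=\frac{|g_2|}{T\lambda},\tag{3}$$

with $\lambda>0$. The expansion parameter is $\epsilon$, and it satisfies $\epsilon\le\beta|g_2|\sqrt{\beta J\bar n+1/4}$. It compares $T$ with the variation of the potential $g_2n_x$ in imaginary time. The limiting decay rate $\kappa_0$ is given by

$$2Dt_f\sinh\kappa_0=\pi T.\tag{4}$$

**Observables.** For a boson operator $O_b$, not necessarily local, and any $Y\subset\Lambda$, put

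$$\|O_b\|_Y=e^{6|Y|}\,\|O_b\,e^{-\zeta_0N_Y}\|,\qquad N_Y=\sum_{y\in Y}n_y,\qquad \zeta_0=\min(\lambda/4,\,1/\bar n).\tag{5}$$

For $Y=\emptyset$ this is the operator norm. It is finite for any polynomial in the boson operators on $Y$. For the fermions we consider

$$O_f=\psi^\dagger_{y_1}\cdots\psi^\dagger_{y_p}\psi_{x_p}\cdots\psi_{x_1},\qquad d=\min_{\pi\in S_p}\sum_{i=1}^p|x_i-y_{\pi(i)}|.\tag{6}$$

In a frozen boson configuration $n$ this operator has the average

$$\overline O_f(n)=\det\big[\gamma_n(x_i,y_j)\big],\qquad\gamma_n=\big(1+e^{\beta(h+g_2n)}\big)^{-1}.\tag{7}$$

We regard $\overline O_f$ as a boson operator, diagonal in the occupation numbers.

**Boson histories.** Expanding $e^{-\beta H_b}$ in the hopping writes its matrix elements as integrals over piecewise constant histories $n_x(\tau)$, $0\le\tau\le\beta$. Let $\mathcal I[F]$ be the operator obtained by inserting a functional $F$ into these integrals. Then

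$$\mathrm{Tr}_f\,e^{-\beta H}=\mathcal I[\mathcal D],\qquad \mathcal D=\mathrm{Tr}_f\,\mathcal T\exp\Big(-\int_0^\beta d\tau\,\big[\psi^\dagger h\psi+g_2\textstyle\sum_xn_x(\tau)m_x\big]\Big),\tag{8}$$

where $\mathcal T$ denotes time ordering. The functional $\mathcal D$ is the fermion determinant, and contains all fermion loops.

**Theorem.** *Fix $D$, $\beta t_f$ and $0<\kappa<\kappa_0$. There are constants $\epsilon_0>0$ and $C$, depending only on these three numbers, such that the following hold whenever $\epsilon\le\epsilon_0$.*

*(A) For every integer $R\ge1$ there is a purely bosonic weight*

$$\mathcal D^{(R)}=\exp\Big(-\beta\sum_x\Phi^{(R)}_x\Big)\sum_{\{X_j\}}\prod_jK^{(R)}_{X_j}.\tag{9}$$

*The sum runs over families, including the empty one, of disjoint nonempty sets of diameter at most $R$. The real function $\Phi_x^{(R)}$ depends only on $n(0)$ within distance $R$ of $x$. The functional $K_X^{(R)}$ depends only on the history within distance $R$ of $X$, and $\sum_{X\ni x}\|K_X^{(R)}\|_X\le C\epsilon$ in the norm (24) below. For all $O_b$ and $Y$,*

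$$\Big|\langle O_b\rangle-\frac1Z\mathrm{Tr}_b\big(O_b\,\mathcal I[\mathcal D^{(R)}]\big)\Big|\le\|O_b\|_Y\Big[\exp\big(CL^De^{-\kappa R}\big)-1\Big].\tag{10}$$

*(B) For all $O_b$, $Y$ and $O_f$ with $p\ge1$,*

$$\big|\langle O_bO_f\rangle-\langle\overline O_fO_b\rangle\big|\le C^p\,\epsilon\,\|O_b\|_Y\,e^{-\kappa d},\qquad \big|\langle O_bO_f\rangle\big|\le C^p\,\|O_b\|_Y\,e^{-\kappa d}.\tag{11}$$

Below, $C$ denotes constants with the same dependence as in the theorem. Every operator that we insert into $e^{-\beta H}$ conserves the boson number. At fixed boson number the Hilbert space is finite dimensional and the histories are bounded. We derive identities in each such sector and then sum the trace norms $\|\cdot\|_1$ over the sectors.

## 3 Renormalization Group Analysis

### 3.1 Tree Level Scaling

At the three-dimensional Wilson-Fisher point, the equations of [7] give $d\tilde g_2/d\ell=\frac35\tilde g_2$ for the rescaled coupling, and $dT/d\ell=2T$. The coupling grows, but the lowest fermion frequency $\pi T$ grows faster, so that $\tilde g_2/T\propto e^{-7\ell/5}$. The growth of $T$ also suppresses the dependence of the bosons on imaginary time. These remarks serve only as motivation. They suggest that the lowest level of the expansion should be a Fermi gas in a frozen boson field of arbitrary strength.

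Fix a configuration $n$ and put $P=h+g_2n$. The propagator of this gas is

$$G(\tau)=\begin{cases}e^{-\tau P}(1-\gamma_n),&0<\tau<\beta,\\-e^{-\tau P}\gamma_n,&-\beta<\tau\le0.\end{cases}\tag{12}$$

It obeys $\|G(\tau)\|\le1$. Its Fourier series is $T\sum_\omega e^{-i\omega\tau}r(\omega)$, where $r(\omega)=(P-i\omega)^{-1}$ and $\omega$ runs over the odd multiples of $\pi T$.

For nonempty $X\subset\Lambda$, let $P_X$ be $P$ with the bonds cut between $\{z:\mathrm{dist}(z,X)\le R\}$ and its complement. Define $r_X$ and $G_X$ from $P_X$ in the same way. All estimates in this subsection are uniform in $n$.

**Decay.** Put $\kappa'=(\kappa+\kappa_0)/2$. Let $f$ be a real function with $|f(x)-f(y)|\le\kappa'|x-y|$, and write $A^f=e^fAe^{-f}$. The anti-Hermitian part of $P^f$ has norm at most $\eta=2Dt_f\sinh\kappa'<\pi T$, and $\|P^f-P\|\le2\eta$. For real $u$ with $|u|\ge\pi T$ it follows that $\|r^f(u)\|\le(|u|-\eta)^{-1}$. With $r^f-r=r^f(P-P^f)r$ this gives

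$$\|r^f(u)\|\le\frac C{|u|},\qquad\|r^f(u)-r(u)\|\le\frac{CT}{u^2}.\tag{13}$$

The same bounds hold for $r_X$. Summing the second one over frequencies gives $\|G^f(\tau)-G(\tau)\|\le C$. The choice $f=\kappa'|\cdot-y|$ then yields

$$|G_{xy}(\tau)|\le Ce^{-\kappa'|x-y|}.\tag{14}$$

**Locality.** Now take $f=\kappa'\,\mathrm{dist}(\cdot,X)$, and let $1_X$ be the projection on $X$. Then

$$1_X(r-r_X)1_X=-1_X\,r^{-f}\,\big[e^{-f}(P-P_X)e^{-f}\big]\,r_X^f\,1_X .$$

The bracket has norm at most $2Dt_fe^{-2\kappa'R}$ and involves only sites outside $X$. On those sites $f\ge\kappa'$, and we have the identity $(1-e^{-f})r_X^f1_X=(r_X^f-r_X)1_X$. So the last factor contributes $CT/u^2$ by (13), and

$$\|1_X(r(u)-r_X(u))1_X\|\le CT^2|u|^{-3}e^{-2\kappa'R}.\tag{15}$$

The free energy of the frozen gas is $\Phi(n)=\sum_x\phi(P)_{xx}$, with $\phi(E)=-T\ln(1+e^{-\beta E})$. The product formula for $\cosh$ gives

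$$\phi(E)=\frac E2-T\ln2-2T\sum_{\omega>0}\int_\omega^\infty du\Big(\frac1u-\mathrm{Im}\,\frac1{E-iu}\Big).$$

Define $\Phi_x^{(R)}=\phi(P_{\{x\}})_{xx}$. Since $P$ and $P_{\{x\}}$ have the same diagonal, (15) implies

$$\beta\Big|\Phi-\sum_x\Phi_x^{(R)}\Big|\le CL^De^{-2\kappa'R}.\tag{16}$$

**Determinants.** Given a constant $\Gamma$, call a covariance $\mathcal G=G+B$ *admissible* if $B(\tau)=T\sum_\omega e^{-i\omega\tau}\hat B(\omega)$ and

$$T\sum_\omega\|\hat B(\omega)\|\le\Gamma,\qquad|\mathcal G_{xy}(\tau)|\le c(x-y):=(1+2\Gamma)\,e^{-(\kappa'-\kappa)|x-y|}.\tag{17}$$

By (13)–(15) we can fix $\Gamma$, depending only on $D$, $\beta t_f$ and $\kappa$, so that:

1. $|G_{xy}(\tau)|\le c(x-y)e^{-\kappa|x-y|}$.
2. $G^f$ is admissible whenever $|f(x)-f(y)|\le\kappa|x-y|$.
3. $G+s\,1_X(G_X-G)1_X$ is admissible whenever $\mathrm{diam}\,X\le R$ and $s$ is complex with $|s|\le e^{\kappa R}$.

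For the third property, (15) bounds the added term by $Ce^{-\kappa'R}$, and $|x-y|\le R$ on $X$.

**Lemma 1.** *Let $\Delta=1+\sqrt\Gamma$. For admissible $\mathcal G$, real unit vectors $v_a,v_b'$, and any sites and times,*

$$\Big|\det\big[(v_a\cdot v'_b)\,\mathcal G_{x_ay_b}(\tau_a-\tau_b')\big]_{a,b=1}^q\Big|\le\Delta^{2q}.\tag{18}$$

*Proof.* First let $\mathcal G=G$; here we follow [21]. Take one copy of the frozen gas for each component $j$ of the vectors. The operators $\sum_jv_{a,j}\psi_{x_a,j}$ and $\sum_jv'_{b,j}\psi^\dagger_{y_b,j}$ have norm one. By Wick's theorem the determinant is, up to sign, their time-ordered Gibbs average. Hölder's inequality for traces bounds this by 1.

Next, $B_{xy}(\tau-\tau')$ is the scalar product of the vectors

$$\Big((T\|\hat B(\omega)\|)^{1/2}e^{i\omega\tau}|x\rangle\Big)_\omega\quad\text{and}\quad\Big((T/\|\hat B(\omega)\|)^{1/2}e^{i\omega\tau'}\hat B(\omega)|y\rangle\Big)_\omega ,$$

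where frequencies with $\hat B=0$ are omitted. Both have squared norm at most $\Gamma$. After tensoring with $v_a$ and $v_b'$, Gram's inequality bounds every $j\times j$ minor built from $B$ by $\Gamma^j$. Expanding the determinant of the sum in minors gives $\sum_j\binom qj^2\Gamma^j\le\Delta^{2q}$. ∎

### 3.2 Fluctuations of the boson field

The true history differs from the frozen configuration $n(0)$ by $\delta n_z(\tau)=n_z(\tau)-n_z(0)$. To control this difference we first need a density bound that survives an inhomogeneous potential.

**Lemma 2.** *Let $H'=H-\sum_xa_xn_x$ with $0\le a_x\le a$. In the Gibbs state of $H'$,*

$$\max_x\langle n_x\rangle'\le\bar n+a/g_1.\tag{19}$$

*Proof.* We use two standard equilibrium inequalities [23]. Let $\hat b=L^{-D/2}\sum_xb_x$. In the eigenbasis of $H$, the average $\langle[\hat b,[H,\hat b^\dagger]]\rangle$ is a sum of nonnegative terms. It equals $-\mu_b+2g_1\rho_b+g_2\langle m_x\rangle$, so

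$$\mu_b\le2g_1\rho_b+|g_2|.\tag{20}$$

In the eigenbasis of $H'$, the inequality $e^{-s}\ge1-s$ gives $-\beta\langle b_x^\dagger[H',b_x]\rangle'\le\langle[b_x,b_x^\dagger]\rangle'=1$. Explicitly,

$$\Big\langle(J-\mu_b-a_x+g_2m_x)n_x+g_1n_x(n_x-1)-\sum_yt_{xy}b_x^\dagger b_y\Big\rangle'\le T.$$

Choose $x$ where $\rho=\langle n_x\rangle'$ is largest. Then $|\langle b_x^\dagger b_y\rangle'|\le\rho$, so the hopping term is dominated by $J\rho$. Using $\langle n_x^2\rangle'\ge\rho^2$ and (20),

$$g_1\rho^2\le(g_1+2g_1\rho_b+2|g_2|+a)\rho+T.$$

This implies (19). ∎

We say that $A$ is inserted at time $\tau$ when $e^{-\beta H}$ is replaced by $e^{-(\beta-\tau)H}Ae^{-\tau H}$. Several insertions are time ordered.

**Lemma 3.** *For each $z\in X$, insert $k_z\ge0$ factors $\delta n_z(\tau_{z,i})$ into $e^{-\beta H}$. Also insert any finite number of operators $m_z$ at arbitrary times. The resulting operator $\mathcal U$ satisfies*

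$$\|e^{\zeta_0N_Y}\mathcal U\|_1\le Z\,e^{6|X|+6|Y|}\prod_{z\in X}k_z!\,(4e/\lambda)^{k_z}.\tag{21}$$

The bound contains a factorial for each site, but no factorial of the total number of insertions. This is what will make the expansion converge.

*Proof.* Replace each $\delta n_z(\tau_{z,i})$ by $\exp[\zeta_{z,i}\,\delta n_z(\tau_{z,i})]$, with complex $|\zeta_{z,i}|=\lambda/(4k_z)$. Call the result $\mathcal U_\zeta$. Cauchy's formula in the variables $\zeta_{z,i}$ recovers $\mathcal U$ at the cost of a factor $\prod_z(4k_z/\lambda)^{k_z}\le\prod_zk_z!(4e/\lambda)^{k_z}$. It therefore suffices to prove

$$\|e^{\zeta_0N_Y}\mathcal U_\zeta\|_1\le Ze^{6|S|},\qquad S=X\cup Y.\tag{22}$$

Let $U(\tau)$ be the evolution up to time $\tau$, with its insertions. Define $\Theta(\tau)=\sum_z\theta_z(\tau)n_z$, where

$$\theta_z(\tau)=-\sum_{i:\,\tau_{z,i}>\tau}\mathrm{Re}\,\zeta_{z,i}-\zeta_0\frac\tau\beta\,1_Y(z).$$

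Then $|\theta_z|\le\lambda/2$, and $\theta_z=0$ outside $S$.

Consider $\tilde U=e^{-\Theta}U$. It starts from a unitary operator and ends at $e^{\zeta_0N_Y}\mathcal U_\zeta$. At the insertion times it is multiplied only by unitaries or by operators $m_z$, since the jumps of $\Theta$ cancel the real parts of the exponents. Between those times,

$$\partial_\tau\tilde U=-H_\theta\tilde U,\qquad H_\theta=e^{-\Theta}He^\Theta-\zeta_0TN_Y.$$

The Hermitian part of $H_\theta$ is

$$\mathrm{Re}\,H_\theta=H-\sum_{x,y}t_{xy}\big[\cosh(\theta_x-\theta_y)-1\big]b_x^\dagger b_y-\zeta_0TN_Y.$$

Since $b_x^\dagger b_y+b_y^\dagger b_x\le n_x+n_y$, at all times $\mathrm{Re}\,H_\theta\ge H-\sum_xa_xn_x$, with

$$a_x=(\cosh\lambda-1)\sum_yt_{xy}\big[1_S(x)+1_S(y)\big]+\zeta_0T\,1_Y(x).$$

By (3) and (5), $a_x\le2T/\bar n$ and $\sum_xa_x\le2T|S|/\bar n$.

By Trotter's formula, $\tilde U(\beta)$ is a limit of products of factors $e^{-s_j\mathrm{Re}H_\theta(\tau_j)}$, with $\sum_js_j=\beta$, and operators of norm at most one. Apply Hölder's inequality with exponents $\beta/s_j$. Because $\mathrm{Tr}\,e^{-\beta A}$ decreases with $A$, we obtain

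$$\|\tilde U(\beta)\|_1\le\mathrm{Tr}\exp\Big[-\beta\Big(H-\sum_xa_xn_x\Big)\Big].\tag{23}$$

Finally, switch on the potential $a_x$ linearly. By Lemma 2 the density never exceeds $\bar n+2T/(g_1\bar n)\le3\bar n$. Hence the logarithm of the right side of (23) exceeds $\ln Z$ by at most $3\bar n\beta\sum_xa_x\le6|S|$. This proves (22). ∎

We now put this bound in the form used below. For a power series

$$K=\sum_{(k_z)}\int d\boldsymbol\tau\;\mathcal K_{(k_z)}(\boldsymbol\tau;n(0))\prod_{z\in X}\prod_{i=1}^{k_z}\delta n_z(\tau_{z,i}),$$

define

$$\|K\|_X=e^{7|X|}\sum_{(k_z)}\prod_{z\in X}k_z!\,(8e/\lambda)^{k_z}\int d\boldsymbol\tau\,\sup_{n(0)}|\mathcal K_{(k_z)}|.\tag{24}$$

This norm is submultiplicative for disjoint sets. Let $\mathcal D_W$ be the determinant (8) with $n_z(\tau)$ replaced by $n_z(0)$ at all sites outside $W$. Thus $\mathcal D_\Lambda=\mathcal D$ and $\mathcal D_\emptyset=e^{-\beta\Phi(n(0))}$.

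**Lemma 4.** *If $4e\epsilon\le1/2$, then*

$$\big|\mathrm{Tr}_b\big(O_b\,\mathcal I[K\,\mathcal D_{\Lambda\setminus X}]\big)\big|\le Z\,\|O_b\|_Y\,\|K\|_X.\tag{25}$$

*Proof.* The determinant $\mathcal D_{\Lambda\setminus X}$ is obtained by placing $\prod_{z\in X}\exp(g_2\int\delta n_z\,m_z\,d\tau)$ under the time ordering in (8). Expand these exponentials. Each term is then of the form treated in Lemma 3, multiplied on the right by the kernel $\mathcal K$. The kernel is a diagonal operator of norm $\sup|\mathcal K|$. At a site with $k$ factors from $K$, the sum over the order $j$ of the exponential gives

$$e^6\sum_{j\ge0}\frac{(\beta|g_2|)^j}{j!}(k+j)!\Big(\frac{4e}\lambda\Big)^{k+j}=\frac{e^6\,k!\,(4e/\lambda)^k}{(1-4e\epsilon)^{k+1}}\le e^7k!\Big(\frac{8e}\lambda\Big)^k.$$

Multiplying over the sites of $X$ gives (25). ∎

### 3.3 All-loop analysis

Fix a history. Let $\mathbb E$ be the Gaussian Grassmann average with the covariance $G$ of the configuration $n(0)$, and put

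$$F_z=\exp\Big(-g_2\int_0^\beta d\tau\,\delta n_z(\tau)\,\bar\psi_z(\tau)\psi_z(\tau)\Big).$$

The Dyson series and Wick's theorem give $\mathcal D_W=e^{-\beta\Phi}\,\mathbb E\prod_{z\in W}F_z$. The series converges absolutely by Lemma 1. If $O_f$ is placed in the trace (8), it appears inside $\mathbb E$ at time zero.

Let $\mathbb E^c$ denote the connected average, and define

$$K_X=\mathbb E^c(F_z-1,\ z\in X),\qquad K^O_X=\mathbb E^c(O_f;\ F_z-1,\ z\in X).$$

In particular $K_\emptyset^O=\overline O_f(n(0))$. The relation between moments and connected averages gives two exact identities:

$$\mathcal D_W=e^{-\beta\Phi}\sum_{\{X_j\}\subset W}\prod_jK_{X_j},\tag{26}$$

$$Z\langle O_bO_f\rangle=\sum_{X\subset\Lambda}\mathrm{Tr}_b\big(O_b\,\mathcal I[K_X^O\,\mathcal D_{\Lambda\setminus X}]\big).\tag{27}$$

The sets $X_j$ in (26) are disjoint and nonempty.

**Tree bound.** We use the Brydges-Battle-Federbush formula [20]. For even monomials $Q_1,\dots,Q_N$ and any covariance $\mathcal G$,

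$$\mathbb E^c(Q_1,\dots,Q_N)=\sum_{\mathsf t}\pm\prod_{l\in\mathsf t}\mathcal G_l\int dP_{\mathsf t}(v)\,\det\big[(v_{j(a)}\cdot v_{j(b)})\,\mathcal G_{ab}\big].\tag{28}$$

Here $\mathsf t$ runs over the sets of $N-1$ contractions that join the monomials into a tree. The determinant is taken over the remaining fields, and $j(a)$ labels the monomial containing the field $a$. The measure $dP_{\mathsf t}$ is a probability measure on unit vectors $v_1,\dots,v_N$.

Expand each $F_z-1$ into monomials of order $k\ge1$, and let $\mathcal G$ be admissible. By (17), (18) and (28), the norm (24) is bounded by a sum over trees with the following weights:

- Each tree line contributes $c(z-z')$.
- Each field not used by the tree contributes $\Delta$.
- Each site of order $k$ contributes $e^7(8e\epsilon)^k$.

In the last weight, the $1/k!$ of the exponential has cancelled the $k!$ in (24), and each time integral has given a factor $\beta$. Call the resulting majorants $M(X)$ for $K_X$ and $M^O(X)$ for $K_X^O$. They come from pointwise bounds on the kernels and do not depend on the admissible covariance.

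Put

$$\alpha=\sum_{z\in\mathbb Z^D}c(z),\qquad w=8e\epsilon(1+\Delta)^2,\qquad\sigma=2e^7\alpha w,$$

and choose $\epsilon_0$ so that $\sigma\le1$. Since $\alpha\ge1$, this also ensures $w\le1/2$ and $4e\epsilon\le1/2$.

Let $\sigma_j$ bound the total weight of all branches of height at most $j$ attached to one given field, with $\sigma_0=0$. We drop the condition that their sites be distinct, which only increases the sum. A branch enters a site of order $k$ through one of $k$ fields. Each of the other $2k-1$ fields is either unused or carries a further branch. Hence, if $\sigma_j\le1$, we may take

$$\sigma_{j+1}=\alpha e^7\sum_{k\ge1}k(8e\epsilon)^k(\Delta+\sigma_j)^{2k-1}\le\frac{\alpha e^7}{1+\Delta}\,\frac w{(1-w)^2}\le\sigma.$$

By induction $\sigma_j\le\sigma$ for all $j$. Rooting the trees at a site $x$, or at $O_f$, we find

$$\sum_{X\ni x}M(X)\le e^7\sum_{k\ge1}w^k\le\sigma,\tag{29}$$

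$$M^O(\emptyset)=\Delta^{2p},\qquad\sum_{X\neq\emptyset}M^O(X)\le(\Delta+\sigma)^{2p}-\Delta^{2p}\le C^p\epsilon.\tag{30}$$

**Proof of (B).** By Kantorovich-Rubinstein duality [24], there is a function $f$ with $|f(x)-f(y)|\le\kappa|x-y|$ and $\sum_i[f(x_i)-f(y_i)]=\kappa d$. Replace $G$ by $G^f$. This multiplies each $\psi_z$ by $e^{f(z)}$ and each $\bar\psi_z$ by $e^{-f(z)}$. These factors cancel in every $F_z$, so each kernel of $K_X^O$ is multiplied by exactly $e^{\kappa d}$. As $G^f$ is admissible,

$$\|K_X^O\|_X\le e^{-\kappa d}M^O(X).$$

In (27), the term $X=\emptyset$ equals $Z\langle\overline O_fO_b\rangle$. Lemma 4 and (30) now give both bounds in (11). ∎

**Proof of (A).** For $\mathrm{diam}\,X>R$ set $K_X^{(R)}=0$. For $\mathrm{diam}\,X\le R$, let $K_X^{(R)}$ be $K_X$ computed with the covariance $G_X$. It then depends only on the history within distance $R$ of $X$. Property 3 with $s=1$ and (29) give $\sum_{X\ni x}\|K_X^{(R)}\|_X\le\sigma\le C\epsilon$.

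The difference $E_X=K_X^{(R)}-K_X$ satisfies

$$\|E_X\|_X\le2e^{-\kappa R}M(X).\tag{31}$$

If $\mathrm{diam}\,X>R$, the tree lines have total length greater than $R$, and (31) follows from property 1. If $\mathrm{diam}\,X\le R$, use the covariance in property 3. Each kernel is a polynomial in $s$ and obeys its majorant on the disc $|s|\le e^{\kappa R}$. Schwarz's lemma bounds its change between $s=0$ and $s=1$ by $2e^{-\kappa R}$ times that majorant.

Substitute $K^{(R)}=K+E$ in (9), and resum the factors $K$ with (26):

$$\mathcal D^{(R)}=e^{\beta\Phi-\beta\sum_x\Phi_x^{(R)}}\sum_{\{X_j\}}\Big(\prod_jE_{X_j}\Big)\,\mathcal D_{\Lambda\setminus\bigcup_jX_j}.\tag{32}$$

The prefactor is a function of $n(0)$ alone, and its exponent is bounded by (16). The empty family contributes $\mathcal D$ times this prefactor. By (29) and (31), the other families have total norm at most

$$\exp\Big(\sum_X\|E_X\|_X\Big)-1\le\exp\big(2\sigma L^De^{-\kappa R}\big)-1.$$

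Applying Lemma 4 to each term of $\mathcal D^{(R)}-\mathcal D$ gives (10). ∎

### 3.4 Decoupling and pairing

**Range of couplings.** At fixed $T$, $J$ and $t_f$ and bounded density, (3) gives

$$\epsilon^2\le\text{const}\times\Big(g_2^2+\frac{|g_2|^3}{g_1}+\frac{g_2^2}{\sqrt{g_1}}\Big).$$

The last term is the geometric mean of $|g_2|$ and $|g_2|^3/g_1$, so it is enough that these two be small. This covers every fixed $g_1>0$ with small $g_2$. It also covers weak couplings on both sides of the mean-field demixing threshold $g_2^2\sim g_1$.

The Hartree energy $g_2\rho_b$ need not be small. For $\rho_b\gg1$ and $T\sim J\bar n$, the condition is just that $|g_2|/T$ be small. For heavy bosons, $J\to0$ at fixed $\bar n$, any $g_2$ is allowed.

**Fermion loops.** With $Y=\emptyset$, (10) bounds the error in the reduced density matrix of the bosons in trace norm. Setting $R\simeq e^\ell$, all fermion loops beyond the scale $e^\ell$ together contribute at most of order $L^D\exp(-\kappa e^\ell)$, once this quantity is small. This is a position-space, nonperturbative counterpart of the factors $e^{-2\ell}$ and $e^{-4\ell}$ in the one-loop equations of [7].

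A range $R\simeq\kappa^{-1}(D+q)\ln L$ makes the error $O(L^{-q})$, for any $q>0$. So, at fixed couplings, every scaling limit of the boson correlation functions with polynomial normalization is also a limit of the purely bosonic theories (9).

The short loops are kept in (9) and cannot be dropped. For uniform $n$, the frozen free energy per site is

$$\text{const}+g_2\rho_fn-\tfrac12\chi g_2^2n^2+\cdots,$$

where $\rho_f$ and $\chi=\partial\rho_f/\partial\mu_f$ refer to the free Fermi gas. This is the known shift $g_1\to g_1-\chi g_2^2$ [3].

**Pairs.** Take $O_b=b_y^\dagger b_x$ and $Y=\{x,y\}$, for which $\|O_b\|_Y\le e^{12}/\zeta_0$. Then (11) gives

$$\big|\langle\psi_y^\dagger b_y^\dagger\,b_x\psi_x\rangle\big|\le C\zeta_0^{-1}e^{-\kappa|x-y|}\tag{33}$$

for both signs of $g_2$. The pair correlation length stays below $1/\kappa$ through the transition, and the pair momentum distribution has no singularity. Short-range binding is not excluded, but the runaway of $\tilde g_2$ does not signal an instability in this channel.

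Next take $O_b=1$. By (11), the row and column sums of the $p$-fermion density matrix are at most

$$C^p\,p!\,\Big(\sum_{z\in\mathbb Z^D}e^{-\kappa|z|}\Big)^p.$$

Its eigenvalues are therefore bounded uniformly in $L$. There is no off-diagonal long-range order [25] of Cooper pairs, whatever their symmetry or total momentum, even when the bosons are critical.

**The rate.** The value $\kappa_0$ cannot be increased uniformly in $\mu_f$. At $g_2=0$ and $\mu_f=0$, the momentum distribution is $(1+e^{\beta\varepsilon_k})^{-1}$ with $\varepsilon_k=-2t_f\sum_j\cos k_j$. By (4), it has a pole at $k_1=\dots=k_D=\pi/2+i\kappa_0$. Decay at a larger rate would make it analytic there.

## 4 Conclusion

We have integrated out the fermions of a boson-fermion mixture by an expansion that converges in every phase of the bosons, including at a critical point. The fermions leave a short-range boson interaction, and they follow the instantaneous boson density up to a controlled error. The decoupling found at one loop in [7] thus holds nonperturbatively in the sense of (10) and (11). The suggested pairing instability does not occur for $\epsilon\le\epsilon_0$.

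The theorem has definite limits. It concerns the lattice model at $T>0$, and our $\epsilon_0$ is small and tends to zero with $T/t_f$. It therefore says nothing about pairing at very low temperature or at resonant coupling. It also does not compute the exponents of the remaining bosonic theory. Their identification with the Wilson-Fisher values, when the transition is continuous, still rests on universality.

Finally, we turn to supersymmetry. In [7] no supersymmetric fixed point was found at one loop. At such a point, the critical boson would have a fermionic partner whose correlations also decay as a power. Let $A_x$ be any local polynomial in the fields with fermion number $q\ne0$. After normal ordering, every monomial in $A_y^\dagger A_x$ has $d\ge|q|\,|x-y|-\text{const}$. Hence (11) gives

$$|\langle A_y^\dagger A_x\rangle|\le\text{const}\times e^{-|q|\kappa|x-y|}.$$

No local operator can serve as the partner. Supersymmetry therefore cannot emerge at a finite-temperature critical point with $\epsilon\le\epsilon_0$, even if the microscopic Hamiltonian is tuned to be $U(1|1)$ invariant.
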